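\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{supporttheorem}{Current Support Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\CG}{\mathcal G}
\newcommand{\CT}{\mathcal T}
\newcommand{\CO}{\mathcal O}
\newcommand{\Sinf}{S^1_\infty}
\newcommand{\hS}{\hat S}
\newcommand{\dir}{\operatorname{dir}}

\title{A short proof of the Current Support Theorem\\ for hyperbolic cone metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erlandsson, Leininger, and Sadanand proved that two negatively curved hyperbolic cone metrics whose Liouville currents have the same support are either isotopic or related by deforming an orbifold that they branch cover. We give a short, self-contained proof. Its main step is an induction on the area of a hyperbolic triangle, and the orbifold alternative is obtained by lifting a homotopy.
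\end{abstract}

\section{Introduction}

Fix a closed oriented surface $S$ of genus at least two. By a \emph{cone metric} we mean a metric on $S$ that is hyperbolic outside a finite, nonempty set of cone points, each of angle greater than $2\pi$. We write $\varphi\sim\varphi'$ if two such metrics are isometric by a homeomorphism isotopic to the identity. Building on work of Otal \cite{Otal}, Hersonsky and Paulin \cite{HP} recovered a cone metric $\varphi$ from its Liouville current. The support $\CG_\varphi$ of this current is the closure of the set of endpoint pairs of the geodesics in the universal cover that miss all cone points \cite{BL,Con}. This description is all that we use.

For Euclidean cone metrics, Bankovic and Leininger \cite{BL} found that the support alone detects the cone points. Duchin, Erlandsson, Leininger, and Sadanand \cite{DELS} went on to show that it determines the metric up to an affine deformation. The hyperbolic case is the main theorem of Erlandsson, Leininger, and Sadanand \cite{ELS}.

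\begin{supporttheorem}
Let $\varphi,\varphi'$ be cone metrics with $\CG_\varphi=\CG_{\varphi'}$. Then at least one of the following holds.
\begin{enumerate}
\item $\varphi\sim\varphi'$.
\item There are hyperbolic orbifolds $\CO,\CO'$, a locally isometric branched covering $q\colon(S,\varphi)\to\CO$ taking every cone point to an orbifold point of even order, and an orbifold homeomorphism $F\colon\CO\to\CO'$, such that $\varphi'$ is equivalent to the pullback of the metric of $\CO'$ by $F\circ q$.
\end{enumerate}
\end{supporttheorem}

Our purpose is to give a simpler proof. As in \cite{ELS}, the covering $q$ that we produce depends only on $\varphi$. We assume no result from \cite{BL,DELS,ELS}. Apart from textbook material, the outside results we need are stated in \S\ref{S:classical}.

\subsection{Outline}

The overall plan is that of \cite{ELS}. One matches the cone points of the two metrics, finds a common triangulation, and constructs a circle homeomorphism $h$ conjugating the holonomies. The outcome then depends on whether the group $\Gamma$ generated by the holonomy and the half-turns about developed cone points is discrete. The savings come from three changes.

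The first is in \S\ref{S:cone points}. Like \cite{BL}, we detect a cone point by a \emph{chain}, the sequence of endpoints of rays leaving it at successive angles $\pi$. A counting argument shows that a single chain already tells us which half-planes contain the cone point. Thus we never have to compare two chains, and incidences between segments, rays, and triangles all transfer from one metric to the other by one separation lemma.

The second and main change is in \S\ref{S:holonomy}. Every cone point gives a candidate for $h$, and the problem is to show that the candidates at the two ends of an edge agree. This reduces to a statement about two rays whose developments meet, essentially \cite[Proposition~5.5]{ELS}. We prove it by cutting off a triangle with cone point vertices and inducting on area. This replaces the foliated regions and the families of asymptotic geodesics in \cite[\S5.2]{ELS}, and it requires no study of geodesics in the universal cover of the punctured surface.

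The third is in \S\ref{S:flexibility}. When $\Gamma$ is discrete, we deform it continuously to $h\Gamma h^{-1}$. Triangles whose vertices are centers of half-turns cannot degenerate along the way, so the homotopy lifting property yields the required isometry. This takes the place of the equivariant cell structures, concurrency sets, and repeated normalizations of \cite[\S3, \S4, \S6.2]{ELS}.

Several ingredients are borrowed, and are reproved here. Lemmas~\ref{L:basic} and~\ref{L:merge} adapt arguments of \cite[\S2]{BL}. The idea of transferring a triangulation by way of partitions of the cone points comes from \cite{DELS}. The preservation of straight angles and the use of half-turns come from \cite{ELS}. Sweeping out a triangle until it meets a cone point is a familiar device for flat surfaces, and the Lie algebra argument in \S\ref{S:rigidity} is the standard proof that a Zariski dense subgroup is discrete or dense.

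\section{Preliminaries}

\subsection{Geodesics and directions}

Let $X$ be the universal cover of $(S,\varphi)$ and $C\subset X$ its countable set of cone points. The other points are \emph{regular}. The space $X$ is proper and CAT($-1$), and $\overline X=X\cup\Sinf$ is a closed disk whose oriented boundary circle is independent of $\varphi$; see \cite{BH}. Any $a,b\in\overline X$ are joined by a unique geodesic $[a,b]\subset\overline X$, which includes its endpoints and varies continuously with them. A path is geodesic exactly when it is straight at regular points and makes angle at least $\pi$ on both sides at cone points. Hence geodesics can always be prolonged, and they branch or merge only at cone points.

A \emph{line} is a geodesic joining two distinct points of $\Sinf$. A geodesic is \emph{nonsingular} if its interior misses $C$, and a \emph{saddle connection} is a nonsingular segment joining two cone points. An \emph{empty triangle} is an isometric copy in $X$ of a solid, nondegenerate hyperbolic triangle that meets $C$ exactly in its vertices.

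The directions at $a\in C$ form an oriented circle $\Sigma_a\cong\mathbb R/\theta_a\mathbb Z$, where $\theta_a>2\pi$ is the cone angle. Let $\dir_a(x)$ be the initial direction of $[a,x]$. The map $\dir_a\colon\Sinf\to\Sigma_a$ is a continuous surjection that weakly preserves cyclic order. For $x,y\ne a$,
\begin{equation}\label{E:between}
a\in[x,y]\quad\Longleftrightarrow\quad \dir_a(x)\text{ and }\dir_a(y)\text{ are at distance at least $\pi$ in }\Sigma_a .
\end{equation}

A line is \emph{basic} if it is a limit of nonsingular lines, that is, if its pair of endpoints lies in $\CG_\varphi$.

\begin{lemma}\label{L:basic}\leavevmode
\begin{enumerate}
\item If two directions at a point bound a sector of angle $\pi$, then some basic line passes through the point with these two directions.
\item At each of its cone points, a basic line makes angle $\pi$ on one side.
\item Only countably many basic lines contain more than one cone point.
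\end{enumerate}
\end{lemma}

\begin{proof}
At a regular point, all but countably many directions are tangent to nonsingular lines. So, given a small half-disk in the sector of (1), there are nonsingular lines meeting it in chords that tend to its diameter. A subsequence converges to the required line.

Now let nonsingular lines $\ell_n$ converge to $\ell$, and let $a\in\ell\cap C$. By \eqref{E:between}, $\ell_n$ subtends an angle less than $\pi$ at $a$. Thus, for large $n$, the side on which $\ell_n$ passes $a$ is one on which $\ell$ makes angle $\pi$. This proves (2). Since $\ell_n$ crosses $\ell$ at most once, this side changes at most once along $\ell$. A basic line through a given saddle connection is determined by its sequence of sides, so there are countably many such lines. There are also countably many saddle connections, and (3) follows.
\end{proof}

\subsection{Triangles and Fuchsian groups}\label{S:classical}

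Every cone metric has a triangulation (a $\Delta$--complex structure) by hyperbolic triangles whose vertices are exactly the cone points, for example a Delaunay triangulation \cite[\S2]{GGLSW}. Its triangles lift to empty triangles in $X$.

A bijection between the vertices of two hyperbolic triangles extends to a \emph{canonical map} between the triangles: in the hyperboloid model, extend linearly and project radially. This homeomorphism is natural under isometries and varies continuously with the vertices. Its restriction to a side depends only on the endpoints of that side and their images.

We will use Baer's theorem that a homeomorphism of $S$ inducing an inner automorphism of $\pi_1S$ is isotopic to the identity; see \cite{FM}.

Put $G=\mathrm{PSL}_2(\mathbb R)$, and let $\tau_e\in G$ denote the half-turn about $e\in\HH$. The next lemma is the classical connectedness of Teichm\"uller space, in the form we need.

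\begin{lemma}\label{L:teich}
Let $\Gamma<G$ be discrete and cocompact, and let $h$ be an orientation preserving homeomorphism of $\partial\HH$ with $h\Gamma h^{-1}<G$. Then there is an isotopy $(F_t)_{0\le t\le1}$ of $\overline\HH$ with $F_0=\mathrm{id}$, $F_1|_{\partial\HH}=h$, and $F_t\Gamma F_t^{-1}<G$ for all $t$.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts cocompactly on the quadruples in $\partial\HH$ of a fixed cross-ratio, and the cross-ratio of the $h$--image is a continuous invariant function on them. Hence $h$ is quasisymmetric. By Douady and Earle \cite{DE}, such maps have quasiconformal extensions satisfying $\mathrm{ex}(AhB)=A\,\mathrm{ex}(h)B$ for $A,B\in G$. The Beltrami coefficient $\mu$ of $\mathrm{ex}(h)$ is therefore $\Gamma$--invariant. By Ahlfors and Bers \cite{AB}, there is a unique quasiconformal homeomorphism $w_t$ of $\overline\HH$ with coefficient $t\mu$ fixing three chosen boundary points, and it varies continuously with $t$. It conjugates $\Gamma$ into $G$ because $t\mu$ is invariant. Take $F_t=A_tw_t$, where $A_t$ is a path in $G$ from the identity to $\mathrm{ex}(h)w_1^{-1}$.
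\end{proof}

\section{Cone points and triangulations}\label{S:cone points}

From now on $\CG_\varphi=\CG_{\varphi'}=\CG$. Primes mark the objects belonging to $\varphi'$. Everything we prove in this section and the next also holds with the two metrics exchanged.

\subsection{Half-planes}

Call a pair in $\CG$ \emph{generic} if it spans a nonsingular line in both $X$ and $X'$. The pairs whose line passes through a given point of $C$ or $C'$ form a closed subset of $\CG$, which is nowhere dense by the definition of $\CG$. By Baire's theorem, generic pairs are dense in $\CG$.

A \emph{generic arc} is an open arc $I\subset\Sinf$ bounded by a generic pair $\{x,y\}$. Let $H(I)$ be the component of $\overline X\setminus[x,y]$ containing $I$, and define $H'(I)\subset\overline{X'}$ in the same way. Both $H(I)$ and its complement are convex, since a geodesic not contained in a nonsingular line can meet it in $X$ only transversely, and at most once.

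\begin{lemma}\label{L:separate}
If $K,L\subset\overline X$ are disjoint compact convex sets, both meeting $X$, then some $H(I)$ contains $K$ and misses $L$.
\end{lemma}

\begin{proof}
As $K$ and $L$ share no ideal point, there is a shortest segment $\sigma$ from $K$ to $L$. Erect a perpendicular to $\sigma$ at a regular interior point $m$. If it reaches a cone point $c$, then $m$ is the point of $\sigma$ nearest to $c$. So for all but countably many $m$ the perpendicular is a nonsingular line. This line, with its endpoints, misses $K\cup L$, since otherwise there would be a triangle (possibly with an ideal vertex) having two angles of at least $\pi/2$. Thus it separates $K$ from $L$. So does every sufficiently close line, and we choose a generic one.
\end{proof}

\subsection{Matching the cone points}

\begin{lemma}\label{L:merge}
Let $x,y,z\in\Sinf$ be distinct, and let $J$ be the open arc between $y$ and $z$ that omits $x$. Suppose that $[x,y]$ and $[x,z]$ each contain at most one cone point, and that $\{x,w\}\notin\CG$ for all $w\in J$. Then $[x,y]$ and $[x,z]$ share a cone point.
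\end{lemma}

\begin{proof}
If the two lines meet in $X$, then they merge at a cone point. Suppose instead that they bound a strip. By Gauss--Bonnet, a quadrilateral cut from the strip by two geodesic cross-cuts encloses total angle excess $\sum(\theta_c-2\pi)\le2\pi$, and hence a bounded number of cone points. So the part of the closed strip between some cross-cut and $x$ contains no cone point.

This part is convex, so the ray from one of its interior points to $x$ is nonsingular and does not merge with either boundary line. By Lemma~\ref{L:basic}(1), the ray extends to a basic line $[w,x]$. If this line met a boundary line in $X$, the two would agree from there to $x$, which they do not. Thus it stays inside the strip and $w\in J$, a contradiction.
\end{proof}

\begin{proposition}\label{P:match}
There is a $\pi_1S$--equivariant bijection $C\to C'$, $a\mapsto a'$, such that for every generic arc $I$,
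\[ a\in H(I)\quad\Longleftrightarrow\quad a'\in H'(I). \]
\end{proposition}

\begin{proof}
Fix $a\in C$. Choose $v\in\Sigma_a$ so that each direction $v+k\pi$, $k\in\mathbb Z$, is tangent to a nonsingular ray $[a,x_k]$, and so that no $x_k$ is an endpoint of a basic line of $X'$ with more than one cone point. By Lemma~\ref{L:basic}(3), this excludes only countably many $v$.

Lemma~\ref{L:basic}(1) gives $\{x_k,x_{k+1}\}\in\CG$. If $w$ lies in the open arc between $x_{k-1}$ and $x_{k+1}$ that omits $x_k$, then $[x_k,w]$ passes through $a$ with both angles greater than $\pi$, so $\{x_k,w\}\notin\CG$. Now let $\ell_k'$ be the line of $X'$ from $x_k$ to $x_{k+1}$. It has at most one cone point, and by Lemma~\ref{L:merge} it shares a cone point with $\ell'_{k-1}$. Hence all the $\ell_k'$ pass through a single point $a'\in C'$.

Suppose $a\in H(I)$. No line with both endpoints outside $I$ passes through $a$. By \eqref{E:between}, the arc $\dir_a(\Sinf\setminus I)$ therefore has length less than $\pi$. Its lifts to $\mathbb R$ recur with period $\theta_a$, and each contains at most one term of the progression $v+k\pi$. So the set of $k$ with $x_k\notin I$ has upper density at most
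\[ \pi/\theta_a<1/2. \]
Consequently $x_k,x_{k+1}\in I$ for some $k$, and then $a'\in\ell_k'\subset H'(I)$. Applying this to the opposite arc gives the reverse implication.

By Lemma~\ref{L:separate}, the equivalence just proved determines each of $a,a'$ from the other. So $a\mapsto a'$ is equivariant, and exchanging the metrics gives its inverse.
\end{proof}

Set $x'=x$ for $x\in\Sinf$, so that the equivalence in the proposition holds on all of $C\cup\Sinf$.

\begin{corollary}\label{C:incidence}\leavevmode
\begin{enumerate}
\item Let $a,b,c,d\in C\cup\Sinf$, where neither $[a,b]$ nor $[c,d]$ is a single ideal point. Then $[a,b]$ meets $[c,d]$ if and only if $[a',b']$ meets $[c',d']$. In particular, a cone point $c$ lies on $[a,b]$ if and only if $c'$ lies on $[a',b']$.
\item If $a,b,c$ span an empty triangle $T$, then $a',b',c'$ span an empty triangle $T'$.
\end{enumerate}
\end{corollary}

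\begin{proof}
If $[a,b]$ and $[c,d]$ are disjoint, some $H(I)$ contains the first and misses the second. By Proposition~\ref{P:match} and convexity, $H'(I)$ contains $[a',b']$ and misses $[c',d']$. With symmetry, this proves (1).

In (2), it follows that $a',b',c'$ are joined in pairs by saddle connections. These meet only at their endpoints, so they bound a disk $T'$. For any other $d\in C$, some $H(I)$ contains $T$ but not $d$. Then $H'(I)$ contains $T'$ but not $d'$. Thus $T'$ contains no further cone point. Its angles sum to less than $\pi$ by Gauss--Bonnet, so it is a hyperbolic triangle.
\end{proof}

\subsection{Directions and triangulations}

\begin{lemma}\label{L:directions}
For each $a\in C$ there is a unique orientation preserving homeomorphism $g_a\colon\Sigma_a\to\Sigma_{a'}$ with $g_a(\dir_a(x))=\dir_{a'}(x')$ for all $x\ne a$ in $C\cup\Sinf$. It satisfies
\begin{equation}\label{E:pi}
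g_a(v\pm\pi)=g_a(v)\pm\pi .
\end{equation}
\end{lemma}

\begin{proof}
Two distinct ideal points have the same direction from $a$ exactly when the rays to them share a cone point other than $a$. So by Corollary~\ref{C:incidence}(1), the quotient maps $\dir_a$ and $\dir_{a'}$ of $\Sinf$ have the same fibers. They therefore induce an orientation preserving homeomorphism $g_a$. The formula for a cone point $x$ follows by prolonging $[a,x]$ to a ray and applying the corollary again. Finally, \eqref{E:between} and the corollary show that $g_a$ carries the arc $(v-\pi,v+\pi)$ onto $(g_a(v)-\pi,g_a(v)+\pi)$.
\end{proof}

Fix a triangulation $\CT$ of $(S,\varphi)$ as in \S\ref{S:classical}. Map each lifted triangle $T\subset X$ to $T'$ by the canonical map. The result is an equivariant map $X\to X'$, which descends to $f\colon S\to S$.

\begin{proposition}\label{P:triangulation}
The map $f$ is a homeomorphism isotopic to the identity.
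\end{proposition}

\begin{proof}
The corner of $T$ at a vertex $a$ is the unique arc of $\Sigma_a$ of length less than $\pi$ between the two sides. By Lemma~\ref{L:directions}, $g_a$ carries it to the corner of $T'$ at $a'$. So the images of the triangles around $a$ go exactly once around $a'$, in the same order. It follows that $f$ is a local homeomorphism, hence a covering. It induces the identity on $\pi_1S$, so it is a homeomorphism and Baer's theorem applies.
\end{proof}

Replace $\varphi'$ by $f^*\varphi'$. Then $\CT$ is a geodesic triangulation for both metrics, and $a'=a$. We keep the primes to show which metric is meant.

\section{Holonomy}\label{S:holonomy}

Let $\dot S$ be $S$ minus its cone points, and let $\hS$ be the completion of the universal cover of $\dot S$. It is the union of the lifted triangles of $\CT$, with their vertices. Laying these out in $\HH$ gives orientation preserving developing maps $D,D'\colon\hS\to\HH$ for the two metrics, equivariant under holonomy homomorphisms $\rho,\rho'\colon\pi_1\dot S\to G$. This section proves the following.

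\begin{proposition}\label{P:conjugacy}
There is an orientation preserving homeomorphism $h$ of $\partial\HH$ such that
\[ h\rho(\gamma)h^{-1}=\rho'(\gamma)\qquad\text{and}\qquad h\tau_{D(a)}h^{-1}=\tau_{D'(a)} \]
for all $\gamma\in\pi_1\dot S$ and all vertices $a$ of $\hS$.
\end{proposition}

\subsection{Converging directions}

Let $[a,b]$ be a saddle connection in $X$. Consider two directions pointing to its left,
\[ u=\dir_a(b)+\alpha\in\Sigma_a,\qquad w=\dir_b(a)-\beta\in\Sigma_b,\qquad \alpha,\beta\in(0,\pi). \]
Draw a segment of the same length in $\HH$, with rays leaving its endpoints to the left at interior angles $\alpha$ and $\beta$. If the rays meet in $\HH$, we say that $(u,w)$ \emph{converges over} $[a,b]$, and we call the resulting triangle its \emph{model}. By Lemma~\ref{L:directions}, the directions $g_a(u),g_b(w)$ point to the left of $[a',b']$, at some angles $\alpha',\beta'\in(0,\pi)$.

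\begin{lemma}\label{L:key}
If $(u,w)$ converges over $[a,b]$, then $(g_a(u),g_b(w))$ converges over $[a',b']$.
\end{lemma}

\begin{proof}
Fix $R>0$ and consider models of diameter at most $R$. Modulo $\pi_1S$ there are finitely many empty triangles of diameter at most $R$, so their areas are at least some $\epsilon>0$. We prove the lemma for models of area less than $n\epsilon$ by induction on $n$, the case $n=0$ being vacuous.

Let $\Delta$ be the model and $z$ its apex, and identify its base with $[a,b]$. Sweep it out by nested triangles $\Delta_t$, $0<t\le1$, on the same base, whose apex moves straight from the midpoint of the base to $z$. For small $t$, the triangle $\Delta_t$ embeds isometrically in $X$ to the left of $[a,b]$, meeting no cone points but $a$ and $b$. Let $s$ be the supremum of the $t$ for which this holds. Then $\Delta_s$ also embeds isometrically. If $s<1$ it must contain another cone point, as otherwise the embedding would extend.

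\medskip
\noindent\emph{Case 1: $s=1$.} Geodesics of $X$ leaving $a$ and $b$ in the directions $u$ and $w$ then meet at $z$, arriving in different directions. Prolong them in different directions to rays $[a,x]$ and $[b,y]$, so that $x\ne y$. By Corollary~\ref{C:incidence}(1), the rays $[a',x]$ and $[b',y]$ meet at a point of $X'$. This gives a triangle in $X'$ with base $[a',b']$ and base angles $\alpha',\beta'$. Since $X'$ is CAT($-1$), its comparison triangle in $\HH$ has base angles at least $\alpha',\beta'$. The rays at angles $\alpha',\beta'$ therefore meet within the comparison triangle.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.1]
\fill[gray!25] (0,0)--(3,0)--(1.4,.9)--cycle;
\draw (0,0)--(3,0)--(1.4,2.6)--cycle;
\draw (0,0)--(1.4,.9)--(3,0);
\draw (1.4,.9)--(1.4,2.6);
\draw[->] (1.4,.9)--(1.4,.3);
\node[right] at (1.4,.35) {\small $m$};
\node[left] at (0,0) {\small $a$};
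\node[right] at (3,0) {\small $b$};
\node[right] at (1.4,1.02) {\small $c$};
\node[above] at (1.4,2.6) {\small $z$};
\fill (0,0) circle (1.3pt) (3,0) circle (1.3pt) (1.4,.9) circle (1.3pt);
\begin{scope}[xshift=5.5cm]
\fill[gray!25] (0,0)--(3,0)--(1.5,.7)--cycle;
\draw (0,0)--(3,0)--(1.5,.7)--cycle;
\draw[dashed] (1.5,-.2)--(1.5,3);
\draw (0,0)--(2.2,2.347);
\draw (3,0)--(1.5,2.6);
\node[left] at (0,0) {\small $a'$};
\node[right] at (3,0) {\small $b'$};
\node[right] at (1.5,.87) {\small $c'$};
\node[left] at (1.5,1.7) {\small $z_a$};
\node[left] at (1.5,2.6) {\small $z_b$};
\node[right] at (1.5,2.95) {\small $\lambda$};
\fill (0,0) circle (1.3pt) (3,0) circle (1.3pt) (1.5,.7) circle (1.3pt);
\end{scope}
\end{tikzpicture}
\caption{The inductive step, in the Klein model. Removing the shaded empty triangle leaves two smaller models (left). For the second metric, both outer rays meet $\lambda$, so they meet each other (right).}
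\label{F:induction}
\end{figure}

\medskip
\noindent\emph{Case 2: $s<1$.} Among the cone points in $\Delta_s$ other than $a$ and $b$, choose $c$ so that $abc$ has least area. Then $abc$ is an empty triangle. Also $c$ is interior to $\Delta$, so it divides $\Delta$ into $abc$, $acz$, and $cbz$; see Figure~\ref{F:induction}. Let $m\in\Sigma_c$ be the direction into $abc$ that points directly away from $z$ in $\Delta$. Then $acz$ is the model of $(u,m-\pi)$ over $[a,c]$, and $cbz$ is the model of $(m+\pi,w)$ over $[c,b]$. Both have diameter at most $R$ and area less than $(n-1)\epsilon$. By induction and \eqref{E:pi},
\[ (g_a(u),\,g_c(m)-\pi)\text{ converges over }[a',c'],\qquad (g_c(m)+\pi,\,g_b(w))\text{ converges over }[c',b']. \]

Place the empty triangle $a'b'c'$ in $\HH$, and draw the rays from $a'$ and $b'$ at angles $\alpha'$ and $\beta'$ to its base. The direction $g_c(m)$ points into the triangle, so the line $\lambda$ tangent to it crosses the interior of $[a',b']$. In this picture both $g_c(m)-\pi$ and $g_c(m)+\pi$ point along $\lambda$ away from the base. Hence the two rays meet $\lambda$ beyond $c'$, at points $z_a$ and $z_b$. Suppose, by symmetry, that $z_a\in[c',z_b]$. Then $z_a$ lies in the triangle $a'b'z_b$, so the ray from $a'$ through $z_a$ meets the side $[b',z_b]$. That side is part of the ray from $b'$.
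\end{proof}

\subsection{The conjugating homeomorphism}

\begin{proof}[Proof of Proposition~\ref{P:conjugacy}]
The directions at a vertex $a$ of $\hS$ form a copy of $\mathbb R$, which covers the circle of directions at the corresponding cone point. The map of Lemma~\ref{L:directions} has a unique lift to $\mathbb R$ taking the $\varphi$--direction of each edge at $a$ to its $\varphi'$--direction. By \eqref{E:pi}, this lift commutes with translation by $\pi$. Directions modulo $2\pi$ are identified with $\partial\HH$ by following rays from $D(a)$, or from $D'(a)$. The lift thus induces an orientation preserving homeomorphism $h_a$ of $\partial\HH$, and by construction
\[ h_a\tau_{D(a)}=\tau_{D'(a)}h_a,\qquad h_{\gamma a}\,\rho(\gamma)=\rho'(\gamma)\,h_a . \]
It remains to show that $h_a$ is independent of $a$, and it suffices to compare the two ends $a,b$ of an edge.

Let $J\subset\partial\HH$ be the open arc to the left of the line from $D(a)$ through $D(b)$, ordered from the backward endpoint of the line to the forward one. Define $J'$ likewise using $D'$. Both $h_a$ and $h_b$ map $J$ onto $J'$. For $x,y\in J$, the rays from $D(a)$ to $x$ and from $D(b)$ to $y$ meet in $\HH$ exactly when $x>y$. So Lemma~\ref{L:key}, applied in both directions, says that
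\[ x>y\quad\Longleftrightarrow\quad h_a(x)>h_b(y). \]
Taking $y=x$ gives $h_a(x)\le h_b(x)$, and letting $y$ increase to $x$ gives $h_a(x)\ge h_b(x)$. Thus $h_a=h_b$ on $J$. Exchanging $a$ and $b$ gives equality on the opposite arc, and hence everywhere.
\end{proof}

\section{Proof of the Current Support Theorem}

Let $\Gamma<G$ be generated by $\rho(\pi_1\dot S)$ and the half-turns $\tau_{D(a)}$, where $a$ runs over the vertices of $\hS$. Up to conjugacy it depends only on $\varphi$. Proposition~\ref{P:conjugacy} gives $h\Gamma h^{-1}<G$. The theorem follows from the two propositions below.

\subsection{Rigidity}\label{S:rigidity}

\begin{proposition}
If $\Gamma$ is not discrete, then $\varphi\sim\varphi'$.
\end{proposition}

\begin{proof}
The Lie algebra of the closure $\overline\Gamma$ is a nonzero $\Gamma$--invariant subspace of $\mathfrak{sl}_2(\mathbb R)$. Identify $\mathfrak{sl}_2(\mathbb R)$ with the Minkowski space containing the hyperboloid $\HH$, so that $\tau_e$ acts with eigenspaces $\mathbb Re$ and $e^\perp$. The vertices $e_1,e_2,e_3$ of a developed triangle form a basis, and $\tau_{e_i}\in\Gamma$. An invariant line would equal every $\mathbb Re_i$ if it were timelike, and would lie in every $e_i^\perp$ otherwise. So there is no invariant line and, taking orthogonal complements, no invariant plane. Hence $\overline\Gamma=G$. Since $G$ is closed in the homeomorphism group of $\partial\HH$, we get $hGh^{-1}<G$.

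Write $\partial\HH=\mathbb R\cup\{\infty\}$, and choose $A\in G$ so that $k=Ah$ fixes $0$, $1$, and $\infty$. The nontrivial translations are the elements of $G$ whose only fixed point is $\infty$, so $k$ conjugates translations to translations. Thus $k(x+t)=k(x)+k(t)$, which forces $k=\mathrm{id}$ and $h\in G$. Now $h\tau_{D(a)}h^{-1}=\tau_{D'(a)}$ says that the isometry $h$ takes $D(a)$ to $D'(a)$ for every vertex $a$. Each triangle of $\CT$ therefore has the same side lengths in both metrics, and $\varphi\sim\varphi'$.
\end{proof}

\subsection{Flexibility}\label{S:flexibility}

\begin{proposition}
If $\Gamma$ is discrete, then conclusion (2) of the theorem holds with $\CO=\HH/\Gamma$.
\end{proposition}

\begin{proof}
The map $D$ descends to $q\colon S\to\CO$, a local isometry in orbifold charts away from the cone points. The stabilizer of a developed cone point $D(a)$ is finite and cyclic. Its order $n$ is even because it contains $\tau_{D(a)}$. It also contains the rotation by the cone angle, which is therefore a multiple of $2\pi/n$. So $q$ is a locally isometric branched covering taking cone points to points of even order. Its image is open and compact, so $\Gamma$ is cocompact.

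Take $F_t$ from Lemma~\ref{L:teich}. Then $F_1$ descends to an orbifold homeomorphism $F\colon\CO\to\CO'=\HH/h\Gamma h^{-1}$. We will construct a metric $\psi$ that is equivalent both to $\varphi'$ and to the pullback metric of $F\circ q$.

\medskip
\noindent\textbf{Moving the triangles.}
Let $E\subset\HH$ be the discrete set of centers of half-turns in $\Gamma$. For $e\in E$, the involution $F_t\tau_eF_t^{-1}\in G$ fixes $F_t(e)$, so it equals $\tau_{F_t(e)}$. Three distinct points $e_1,e_2,e_3$ are collinear exactly when the translations $\tau_{e_1}\tau_{e_2}$ and $\tau_{e_2}\tau_{e_3}$ commute. So, as the points of $E$ move under $F_t$, collinear triples stay collinear, while the other triples stay noncollinear and, by continuity, keep their orientation. It follows that
\begin{itemize}
\item[$(*)$] a geodesic triangle with vertices in $E$ keeps its orientation as its vertices move, and no point of $E$ enters or leaves its interior or any of its sides.
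\end{itemize}

The set $V=q^{-1}(E/\Gamma)$ is finite and contains the cone points. Subdivide $\CT$ by inserting the other points of $V$ one at a time, joining each to the vertices of the triangles containing it. Lift this subdivision to $\hS$, where its vertex set is $\hat V=D^{-1}(E)$. Define $D_t\colon\hS\to\HH$ to be $F_t\circ D$ on $\hat V$ and the canonical map on each small triangle. Then $D_t$ is a homotopy with $D_0=D$ and
\begin{equation}\label{E:equivariant}
D_t\circ\gamma=\bigl(F_t\rho(\gamma)F_t^{-1}\bigr)\circ D_t\qquad(\gamma\in\pi_1\dot S).
\end{equation}
In particular the metric pulled back by $D_1$ descends to a metric $\psi$ on $S$.

By $(*)$ and induction on the inserted points, $D_1$ maps each lifted triangle $T$ of $\CT$ homeomorphically onto the geodesic triangle spanned by the images of its vertices. That triangle is $D'(T)$, because $h\tau_{D(a)}h^{-1}=\tau_{D'(a)}$ gives $F_1(D(a))=D'(a)$. The maps $(D'|_T)^{-1}\circ D_1|_T$ thus define an isometry $(S,\psi)\to(S,\varphi')$ that preserves every cell of $\CT$ with its orientation. Hence $\psi\sim\varphi'$.

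\medskip
\noindent\textbf{Lifting a homotopy.}
Let $W=\hS\setminus\hat V$. By $(*)$, $D_t$ restricts to a local homeomorphism $W\to\HH\setminus F_t(E)$. To see that it is a covering, give $\hS$ the metric pulled back by $D_t$. This metric is complete, since there are finitely many shapes of triangles \cite[Chapter~I.7]{BH}. A partial lift of a geodesic segment in $\HH\setminus F_t(E)$ has finite length, so it has a limit in $\hS$. The limit lies in $W$, because $D_t(\hat V)\subset F_t(E)$. So the local isometry $D_t|_W$ lifts all geodesic segments, and is a covering.

Therefore $F_t^{-1}D_t\colon W\to\HH\setminus E$ is a homotopy of covering maps starting at $D$. By \eqref{E:equivariant}, all of them are $\rho$--equivariant. Lift this homotopy through the covering $D|_W$ to obtain $k_t\colon W\to W$ with
\[ k_0=\mathrm{id},\qquad F_t\circ D\circ k_t=D_t . \]
By uniqueness of lifts, $k_t$ commutes with $\pi_1\dot S$. The map $k_1$ is a morphism between connected coverings, so it is itself a covering. Being homotopic to the identity, it is a homeomorphism.

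Thus $k_1$ descends to a homeomorphism of $S\setminus V$ homotopic to the identity. Its extension over the punctures induces an inner automorphism of $\pi_1S$, and so is isotopic to the identity. The equation $F_1\circ D\circ k_1=D_1$ says that this extension is an isometry from $\psi$ to the pullback metric of $F\circ q$.
\end{proof}

\begin{remark}
The converse, that conclusion (2) implies $\CG_\varphi=\CG_{\varphi'}$, is a separate result \cite[Theorem~3.1]{ELS} which we have not used. It also follows from the construction above. Suppose (2) holds with $\CO=\HH/\Gamma$. We may take $F$ to preserve orientation, and we apply Lemma~\ref{L:teich} to its boundary map $h$. Orbifold homeomorphisms inducing the same isomorphism are isotopic relative to the orbifold points \cite{MH}, so we may assume that $F_1$ lifts $F$. The homotopy lifting step then gives $\varphi'\sim\psi$.

A $\varphi$--line missing the preimage of $V$ develops to a line $[x,y]$ that separates the endpoints of each edge it crosses. A point $e\in E$ lies on the same side of $[x,y]$ as $\tau_e(x)$, so $[h(x),h(y)]$ separates the endpoints of each moved edge. It is therefore the development of a nonsingular $\psi$--line that crosses the same edges, and so has the same endpoints in $\Sinf$. The lines we started with are dense among basic lines. Hence $\CG_\varphi\subset\CG_{\varphi'}$, and symmetry gives equality.
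\end{remark}

\end{document}
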